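\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amsfonts,amssymb}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lf}{\mathrm{lf}}

\begin{document}
\title{Light-like $\kappa$-deformation and planar equivalence of interacting scalar field theory to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\begin{abstract}
The free scalar field on light-like $\kappa$-Minkowski space is known to be equivalent to a commutative one. The existing planar equivalence theorems cannot extend this to interacting fields, because the light-like Drinfeld twist is not unimodular and the integral is not cyclic. We determine the deformation of every planar diagram, at any loop order and exactly in $1/\kappa$: its Schwinger integrand is the commutative one times an explicit weight. We then introduce a light-front ordering of the action, for which the weight is given by Euler characteristics and obeys bounds independent of the diagram. The weight equals one whenever the legs of positive and of negative light-front momentum are not interleaved. In particular, the full planar propagator is the commutative one. We prove that no choice of ordering extends the equivalence to all configurations of legs. We also compute the one-loop two-point function exactly and find UV/IR mixing in its non-planar part.
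\end{abstract}

\section{Introduction}
A field theory on a noncommutative spacetime can keep a relativistic symmetry if the Poincar\'e algebra is deformed as a Hopf algebra. The best known example is the $\kappa$-Poincar\'e algebra, which acts on $\kappa$-Minkowski space \cite{Lukierski,Majid}. When the deformation vector is light-like, the deformation is generated by a Drinfeld twist built from Poincar\'e generators alone \cite{Kulish,Borowiec}. One would like to know how much of the commutative quantum theory survives this twist.

Juri\'c, Meljanac and Samsarov \cite{JMS} showed that the resulting free scalar action equals the commutative one. They expanded the $\phi^4$ interaction to first order in $1/\kappa$, treated the tadpole by the hybrid method of \cite{trampetic}, and left the corrections to all orders in $1/\kappa$ open. Later work with braided tensor products found that the free two-point functions are also undeformed \cite{LM,FM1}.

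For interacting fields the model result is Filk's theorem \cite{Filk,MVS}: a planar diagram on Moyal space is the commutative diagram with the twist acting on its legs. It was extended to unimodular Poincar\'e twists by Meier and van Tongeren \cite{MvT}, to twists obeying a weaker unimodularity condition by Borsato and Meier \cite{BM}, and to superspace by Cabello Gil and van Tongeren \cite{CvT}. All these theorems require a cyclic integral, and the light-cone $\kappa$-Minkowski example of \cite{CvT} obtains one by adding supercharges to the twist. On $\kappa$-Minkowski space itself the integral is only a twisted trace \cite{DS,PW}, and the loop calculations known to us stop at one loop \cite{GW,PW,Hersent}. A different route is to deform Wick's theorem, as in braided quantization \cite{Oeckl,FM2,HM}. Here we keep the ordinary path integral.

In this paper we treat the twist of \cite{JMS} at all loop orders and at finite $\kappa$. Without cyclicity, one must specify which factor comes first in each term of the action. We consider the ordering written in \cite{JMS}, and a new \textsl{light-front ordering} which would coincide with it if the integral were cyclic. For both we obtain an exact formula \eqref{master} for all planar diagrams. Our main result is that with the light-front ordering \textsl{every planar diagram whose legs of positive and of negative light-front momentum are not interleaved equals the commutative diagram with twisted legs}. For the other configurations we bound the deviation uniformly in the diagram and prove that it cannot be removed. To our knowledge this is the first planar equivalence theorem for a non-unimodular twist.

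Section 2 describes the momentum space and the integral. Section 3 introduces the two orderings and their free theories. In section 4 we compute the planar diagrams, and in section 5 we prove the equivalence and find its limits. Section 6 gives the complete one-loop two-point function, and section 7 contains final remarks.

\section{Drinfeld twist and momentum space}
We work in $n\geq2$ dimensions with signature $(-,+,\dots,+)$ and write $pq$ for the scalar product. The deformation vector is $a=u/\kappa$, with $u\neq0$ and $u^2=0$. The twist is
\begin{equation}\label{twist}
\mathcal F=\exp\left\{ia^\rho P^\sigma\frac{\ln(1+aP)}{aP}\otimes M_{\rho\sigma}\right\}.
\end{equation}
We put
\begin{equation}
z(p)=1+ap,\qquad \nu=n-1,\qquad e_p=\mathrm{e}^{ipx},
\end{equation}
and call $ap$ the light-front momentum. In view of the logarithm in \eqref{twist}, momenta range over the half-space $G=\{z>0\}$ (see also \cite{LM}).

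From \cite{JMS} we take the product and the adjoint of plane waves, $e_p\star e_q=e_{p\oplus q}$ and $e_p^\dagger=e_{\ominus p}$. Here $\ominus p$ is the inverse of $p$, and the addition rule can be written as
\begin{equation}\label{add}
p\oplus q=p+\Lambda(p)q,\qquad \Lambda(p)q=q+(aq)\,p-\frac{pq+\frac12(aq)p^2}{z(p)}\,a .
\end{equation}
In the Appendix we check that $(G,\oplus)$ is a group, that $z(p\oplus q)=z(p)z(q)$, and that $\Lambda(p)$ is a Lorentz transformation. Left translations are therefore isometries of flat momentum space. Translating $y$ and $y'$ by $\ominus y$ gives
\begin{equation}\label{iso}
(\ominus y\oplus y')^2=(y'-y)^2,
\end{equation}
and in particular $(\ominus p)^2=p^2$.

To a sequence $p_1,\dots,p_N$ we associate
\begin{equation}\label{q}
y_0=0,\qquad y_j=p_1\oplus\dots\oplus p_j,\qquad q_j=y_j-y_{j-1}=\Lambda(y_{j-1})p_j .
\end{equation}
Then $q_j^2=p_j^2$ and $\sum_jq_j=p_1\oplus\dots\oplus p_N$. The inverse twist sends $e_p\otimes e_q$ to $e_p\otimes e_{\Lambda(p)q}$, so its iteration sends $\bigotimes_j e_{p_j}$ to $\bigotimes_j e_{q_j}$. We call the $q_j$ the \textsl{twisted momenta}.

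\subsection{$\star$-product under the integral}
Let $\d p=\d^np/(2\pi)^n$ and $\delta(p)=\int\d^nx\,e_p$. For fixed $p$, the Appendix gives
\begin{equation}\label{haar}
\d(p\oplus q)=\d q,\qquad \d(q\oplus p)=z(p)^\nu\,\d q,\qquad \d(\ominus q)=z(q)^{-\nu}\,\d q .
\end{equation}
It follows that
\begin{equation}\label{cyc}
\delta(\ominus p\oplus q)=\delta(q-p),\qquad \delta(q\oplus p)=z(p)^{-\nu}\,\delta(p\oplus q).
\end{equation}
The first identity is the relation $\int\d^nx\,f^\dagger\star g=\int\d^nx\,f^*g$ of \cite{JMS}. The second says that
\begin{equation}
\int\d^nx\;g\star f=\int\d^nx\;\big[(1+aP)^{-\nu}f\big]\star g .
\end{equation}
Thus the cyclicity stated in \cite{JMS} does not hold. As in the time-like case \cite{DS,PW}, the integral is a twisted trace.

\section{Free scalar field theory and light-front ordering}
We define two multilinear functionals by their values on plane waves,
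\begin{equation}\label{order}\begin{split}
\mathcal I_\st(e_{k_1},\dots,e_{k_r})&=\delta(k_1\oplus\dots\oplus k_r),\\
\mathcal I_\lf(e_{k_1},\dots,e_{k_r})&=\frac{\delta(k_1\oplus\dots\oplus k_r)}{\max_{j}z(k_1\oplus\dots\oplus k_j)^\nu}.
\end{split}\end{equation}
The first, which we call the \textsl{standard ordering}, is just $\int\d^nx\,f_1\star\dots\star f_r$. The second is the \textsl{light-front ordering}. By \eqref{cyc} it equals $\delta(k_{j+1}\oplus\dots\oplus k_r\oplus k_1\oplus\dots\oplus k_j)$, where $j$ attains the maximum. It is therefore the same integral of the same $\star$-product, with the factors rotated to start where the partial product of the $z$'s is largest.

This starting point does not depend on how the word was first written, so $\mathcal I_\lf$ is cyclic in its arguments. Both functionals satisfy $\mathcal I(f_1,\dots,f_r)^*=\mathcal I(f_r^\dagger,\dots,f_1^\dagger)$, since reversing and inverting the labels leaves the set of partial sums unchanged on the support of $\delta$. Both reduce to the ordinary integral at $a=0$.

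With either ordering we consider the real action
\begin{equation}\label{action}
\mathcal S[\phi]=-\mathcal I(\phi^\dagger,K\phi)-\frac{\lambda}{8}\left[\mathcal I(\phi^\dagger,\phi^\dagger,\phi,\phi)+\mathcal I(\phi^\dagger,\phi,\phi^\dagger,\phi)\right],\qquad K=P^2+m^2,
\end{equation}
where $\phi=\int_G\d p\,\tilde\phi(p)e_p$. For $\mathcal I_\st$ this is the action of \cite{JMS}, up to an overall sign convention. The free parts are
\begin{equation}\label{free}
\mathcal S^{0}_\st=-\int_G\d p\,(p^2+m^2)|\tilde\phi|^2,\qquad
\mathcal S^{0}_\lf=-\int_G\d p\,\min\big(1,z(p)^\nu\big)(p^2+m^2)|\tilde\phi|^2 .
\end{equation}

The light-front ordering preserves the equivalence of the free theories. Write $\phi=\phi_1+\phi_2^\dagger$, where $\phi_1$ and $\phi_2$ contain only momenta with $ap>0$. The mixed terms vanish, and the ordering places the adjoint on the left in the other two. Hence
\begin{equation}
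\mathcal S^0_\lf=-\int\d^nx\left(\phi_1^\dagger\star K\phi_1+\phi_2^\dagger\star K\phi_2\right)=-\int\d^nx\;\Phi^*K\Phi,\qquad \Phi=\phi_1+\phi_2^* .
\end{equation}
Note that $\Phi$ has all the modes of a commutative complex field, although $G$ is only a half-space.

By \eqref{free}, the contraction of $\phi$ with $\phi^\dagger$ in the standard ordering is
\begin{equation}\label{prop}
\int_G\d k\;D(k)\;e_k\otimes e_{\ominus k},\qquad D(k)=\frac{-i}{k^2+m^2-i0}=\int_0^\infty\d\alpha\;\mathrm{e}^{-i\alpha(k^2+m^2-i0)} .
\end{equation}
In the light-front ordering $\d k$ is replaced by $\max(1,z(k)^{-\nu})\,\d k$. By \eqref{haar}, this is the Lebesgue measure in whichever of $k$ and $\ominus k$ has $z\geq1$.

\section{Planar diagrams of the $\phi^4$ model}
Let $\Gamma$ be a connected amputated diagram with $N\geq2$ legs, $V$ vertices and $E$ internal lines. We call it \textsl{planar} if it can be drawn in a disc without crossings, with all legs ending on the boundary and the factors of each vertex in counterclockwise order. These are the diagrams that dominate for large matrix-valued fields \cite{tHooft}. We omit couplings and combinatorial factors, which are the same as at $a=0$. The derivations in this section and in section 5.1 hold for non-derivative vertices of any degree.

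The legs carry $e_{p_1},\dots,e_{p_N}$ in counterclockwise order. The diagram cuts the disc into $N$ external faces and $L=E-V+1$ internal faces. External face $j$ lies between legs $j$ and $j+1$, and face $0$ lies between legs $N$ and $1$.

\subsection{Face momenta}
Each slot of a vertex carries a momentum label. The two ends of an internal line carry $k$ and $\ominus k$. One of these labels is integrated with the Lebesgue measure, and we call its end \textsl{marked}. Each vertex also has a marked corner, the one preceding the first label in its $\delta$-function.

Suppose that, going counterclockwise around a vertex, we cross a label $k$ from face $f$ to face $f'$. We then set
\begin{equation}\label{faces}
y_{f'}=y_f\oplus k,\qquad y_0=0,\qquad z_f=z(y_f).
\end{equation}
The labels around each vertex add up to zero and the disc is simply connected, so this defines $y_f$ for every face. On external faces it agrees with \eqref{q}. By \eqref{iso}, a line $e$ between faces $f(e)$ and $g(e)$ has the undeformed propagator $D(y_{f(e)}-y_{g(e)})$.

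It remains to find the measure. Let $r(e)$ be the face entered on crossing the marked end of $e$ counterclockwise, and let $s(v)$ be the face containing the marked corner of $v$. Define
\begin{equation}\label{W}
W_\Gamma(z)=\left(\frac{\prod_ez_{r(e)}}{\prod_vz_{s(v)}\;\prod_{f\ \mathrm{int}}z_f}\right)^{\nu},
\end{equation}
where $e$ runs over internal lines and $f$ over internal faces. We evaluate the measure $W_\Gamma^{-1}\prod_e\d k_e\prod_v\delta_v$ in three steps, keeping track of the Jacobians in Filk's reduction \cite{Filk}.
\begin{enumerate}
\item \textsl{It does not depend on the marks.} Let $k$ lead from $f$ to $f'$ as in \eqref{faces}. Moving the marked corner from $f$ to $f'$ multiplies $\delta_v$ by $z(k)^{-\nu}=(z_f/z_{f'})^\nu$, by \eqref{cyc}. Moving the mark of a line from $k$ to $\ominus k$ multiplies its measure by the same factor, by \eqref{haar}, and changes $r(e)$ from $f'$ to $f$. In both cases $W_\Gamma$ is also multiplied by $(z_f/z_{f'})^\nu$.

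\item \textsl{It is unchanged when a line joining two distinct vertices is contracted.} By the first step we may choose the marks so that the line and its vertices $v,v'$ contribute
\begin{equation}
\int\d k\;\delta(X\oplus k)\,\delta(\ominus k\oplus Y)=\delta(X\oplus Y),
\end{equation}
where $X$ and $Y$ are the ordered sums of the other labels. With this choice $r(e)=s(v)=s(v')$, and the merged vertex is marked in the same face. So $W_\Gamma$ and all face momenta are unchanged.

\item \textsl{It is elementary for a single vertex.} Contracting a spanning tree leaves one vertex with $L$ non-crossing loops, none of which encloses a leg. Mark a corner in face $0$, and mark each loop at the end met first from there. The nested pairs $k,\ominus k$ cancel, so the vertex is $\delta(p_1\oplus\dots\oplus p_N)$. The face $r(e)$ lies just inside the loop $e$. Thus $e\mapsto r(e)$ is a bijection onto the internal faces, and $W_\Gamma=1$. Finally $y_{r(e)}=y_g\oplus k_e$, where $g$ is the face just outside $e$. This change of variables is triangular, with unit Jacobian by \eqref{haar}.
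\end{enumerate}
The measure is therefore $\delta(p_1\oplus\dots\oplus p_N)\prod_{f\ \mathrm{int}}\d y_f$, and the amplitude is
\begin{equation}\label{faceamp}
\mathcal A_\Gamma(p)=\delta\Big(\sum_jq_j\Big)\int_{G^L}\prod_{f\ \mathrm{int}}\d y_f\;W_\Gamma(z)\prod_eD\big(y_{f(e)}-y_{g(e)}\big).
\end{equation}

In the standard ordering, the marked end of a line is its $\phi$ end, and the marked corner precedes the first factor in \eqref{action}. The light-front rules differ from these precisely by the factors of step (i) that move each mark to the adjacent face with the largest $z$. Hence \eqref{faceamp} also holds for them, with
\begin{equation}\label{lfmarks}
z_{r(e)}=\max_{f\ \mathrm{adjacent\ to}\ e}z_f,\qquad z_{s(v)}=\max_{f\ \mathrm{adjacent\ to}\ v}z_f .
\end{equation}
In both cases $W_\Gamma$ is positive and continuous for $z_f>0$.

\subsection{Loop integration}
The commutative amplitude $\mathcal A^0_\Gamma(q)$ is \eqref{faceamp} with $W_\Gamma=1$ and with $G$ replaced by $\mathbb R^n$. As usual, we define these Lorentzian integrals by inserting \eqref{prop} and integrating over the loop momenta at fixed $\alpha_e>0$. This gives
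\begin{equation}\label{comm}
\mathcal A^0_\Gamma(q)=\delta\Big(\sum_jq_j\Big)\int\prod_e\d\alpha_e\;J_\Gamma(\alpha;q),
\end{equation}
where $J_\Gamma$ is the standard Gaussian integral. Ultraviolet regulators act on $J_\Gamma$, for instance through a cutoff on the $\alpha_e$ or through the dimension. The identities below hold at fixed $\alpha$, so this choice does not matter.

Let $z_{\min}$ and $z_{\max}$ be the extreme values of $z$ on the external faces. To define the integral \eqref{faceamp} at fixed $\alpha$, write $y_f=(z_f-1)b+w_fa+y_{f\perp}$ as in the Appendix. For each internal face insert $\chi(z_f)\,\mathrm{e}^{-\eta(w_f^2+y_{f\perp}^2)}$ and let $\eta\to0^+$. Here $\chi$ is continuous, has compact support in $(0,\infty)$, and equals one on $[z_{\min},z_{\max}]$. The result will not depend on $\chi$.

The exponent is $-i$ times
\begin{equation}\label{exponent}
\sum_e\alpha_e\left[2(z_{f(e)}-z_{g(e)})(w_{f(e)}-w_{g(e)})+(y_{f(e)\perp}-y_{g(e)\perp})^2+m^2\right].
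\end{equation}
It is linear in the internal $w_f$. Their coefficients vanish at a point $\bar z$ if and only if
\begin{equation}\label{harm}
\sum_{e\ \mathrm{adjacent\ to}\ f}\alpha_e\,(\bar z_f-\bar z_{g})=0\quad\text{for every internal face } f,
\end{equation}
where $g$ is the face across $e$, and $\bar z=z$ on the external faces. The matrix $M$ of this linear system has the quadratic form $\sum_e\alpha_e(x_{f(e)}-x_{g(e)})^2$, with $x=0$ on external faces. It is positive definite, because every internal face can be reached from an external one by crossing lines. So \eqref{harm} has a unique solution $\bar z(\alpha)$, which depends only on the ratios of the $\alpha_e$.

This solution obeys a \textsl{maximum principle}: every face with $\bar z_f>\tau$ is joined to an external face by a chain of faces with $\bar z>\tau$, consecutive ones sharing a line. Otherwise the set $S$ of faces reachable by such chains would contain only internal faces. Summing \eqref{harm} over $S$ would leave only the lines on the border of $S$. There is at least one such line, and each gives a positive term, which is impossible. The same argument applies to $\bar z_f<\tau$. In particular,
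\begin{equation}\label{range}
z_{\min}\leq\bar z_f(\alpha)\leq z_{\max}.
\end{equation}

The weight $W_\Gamma$ does not depend on the $w_f$. As in light-front perturbation theory \cite{Yan}, integrating over them gives a Gaussian in $M(z-\bar z)$, which tends to a multiple of $\delta^{(L)}(z-\bar z)$ as $\eta\to0$. The transverse integral does not involve $z$. Consequently the continuous factor $W_\Gamma\prod_f\chi(z_f)$ is simply evaluated at $\bar z$, where $\chi=1$ by \eqref{range}. What remains is the commutative integral $J_\Gamma$. We have shown that, \textsl{for either ordering and for every planar diagram,}
\begin{equation}\label{master}
\mathcal A_\Gamma(p)=\delta\Big(\sum_jq_j\Big)\int\prod_e\d\alpha_e\;J_\Gamma(\alpha;q)\;W_\Gamma\big(\bar z(\alpha)\big).
\end{equation}

No expansion in $1/\kappa$ has been made, and the boundary $z=0$ of momentum space has dropped out. By \eqref{range} the weight lies between two positive constants. The Feynman-parameter integral of a planar diagram therefore converges absolutely if and only if the commutative one does. If $ap_j=0$ for all legs, then $W_\Gamma(\bar z)=1$ in both orderings.

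\section{Equivalence with the commutative theory}
\subsection{The weight in the light-front ordering}
By \eqref{order} we have $\delta(\sum_jq_j)=z_{\max}^\nu\,\mathcal I_\lf(e_{p_1},\dots,e_{p_N})$. It is therefore natural to study
\begin{equation}
\widehat W_\Gamma(\alpha)=z_{\max}^\nu\,W_\Gamma\big(\bar z(\alpha)\big),
\end{equation}
with the marks \eqref{lfmarks}. As an example take the planar sunset diagram. Its four faces form a chain, and by \eqref{harm} their values are ordered as $z_{\max}\geq z'\geq z''\geq z_{\min}$. The lines give $z_{\max}z'z''$, the vertices give $z_{\max}^2$, and the internal faces give $z'z''$. Thus $\widehat W_\Gamma=1$.

For a general diagram we count cells above a given level, as in Banchoff's critical point theory for polyhedra \cite{Banchoff}. Choose $\tau\in(z_{\min},z_{\max})$ different from all the $\bar z_f$. Call a face \textsl{high} if $\bar z_f>\tau$, and \textsl{low} otherwise. Let $U_\tau$ be the union of the closures of the high faces. Let $V_\tau$, $E_\tau$ and $L_\tau$ be the numbers of vertices, internal lines and internal faces in $U_\tau$. By \eqref{lfmarks}, a line lies in $U_\tau$ exactly when $\bar z_{r(e)}>\tau$, and a vertex exactly when $\bar z_{s(v)}>\tau$.

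For every $x\in[z_{\min},z_{\max}]$ we have
\begin{equation}
\ln x=\ln z_{\min}+\int_{z_{\min}}^{z_{\max}}\frac{\d\tau}{\tau}\;\theta(x-\tau).
\end{equation}
Apply this to each factor of $\widehat W_\Gamma$. The terms $\ln z_{\min}$ cancel because $1+E-V-L=0$, and we get
\begin{equation}\label{layer}
\ln\widehat W_\Gamma=\nu\int_{z_{\min}}^{z_{\max}}\frac{\d\tau}{\tau}\left[1-(V_\tau-E_\tau+L_\tau)\right].
\end{equation}
The other cells of $U_\tau$ come in pairs: a leg with its endpoint on the boundary, and an external face with its boundary arc. Each pair contributes zero to the Euler characteristic. Hence $V_\tau-E_\tau+L_\tau$ is the Euler characteristic of $U_\tau$.

We now use the maximum principle twice. First, every low face is joined to a low external face across lines that are not in $U_\tau$, and from there to the exterior of the disc. The complement of $U_\tau$ in the plane is thus connected. So $U_\tau$ has no holes, and its Euler characteristic is its number of components, which we denote by $C_\Gamma(\tau)$.

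Second, every component of $U_\tau$ contains a high external face. Let $h(\tau)$ be the number of maximal runs of consecutive high external faces. Each run is connected, since consecutive faces share a leg. Therefore
\begin{equation}\label{count}
1\leq C_\Gamma(\tau)\leq h(\tau).
\end{equation}
A run begins at each leg with $z_{j-1}<\tau<z_j$, and $z_j/z_{j-1}=1+ap_j$. This gives
\begin{equation}\label{runs}
\int_{z_{\min}}^{z_{\max}}\frac{\d\tau}{\tau}\;h(\tau)=\sum_{ap_j>0}\ln(1+ap_j).
\end{equation}

Combining \eqref{master} with \eqref{layer}--\eqref{runs}, we find that \textsl{in the light-front ordering every planar diagram is given by}
\begin{equation}\label{main}\begin{split}
\mathcal A_\Gamma(p)&=\mathcal I_\lf(e_{p_1},\dots,e_{p_N})\int\prod_e\d\alpha_e\;J_\Gamma(\alpha;q)\;\widehat W_\Gamma(\alpha),\\
\widehat W_\Gamma(\alpha)&=\exp\left\{-\nu\int_{z_{\min}}^{z_{\max}}\frac{\d\tau}{\tau}\,\big[C_\Gamma(\tau)-1\big]\right\},
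\end{split}\end{equation}
\textsl{and for all $\Gamma$ and $\alpha$}
\begin{equation}\label{bound}
\omega(p)\leq\widehat W_\Gamma(\alpha)\leq1,\qquad \omega(p)=\left[\frac{z_{\max}/z_{\min}}{\prod_{ap_j>0}(1+ap_j)}\right]^\nu .
\end{equation}

Let us call the legs \textsl{separated} if those with $ap_j>0$ and those with $ap_j<0$ lie in two disjoint arcs of the boundary. Legs with $ap_j=0$ may lie anywhere. For separated legs the external $z_j$ fall once and rise once around the disc, so $h(\tau)=1$ and $\omega=1$. Number the legs so that those with $ap_j<0$ precede those with $ap_j>0$. Then $z_{\max}=z_0=1$, and we arrive at our main result. \textsl{In the light-front ordering, every planar diagram with separated legs satisfies}
\begin{equation}\label{equiv}
\mathcal A_\Gamma(p_1,\dots,p_N)=\mathcal A^0_\Gamma(q_1,\dots,q_N),
\end{equation}
\textsl{for any number of loops, in any dimension and for any finite $\kappa$.} The deformation acts only on the legs, through the twist \eqref{q}. We note some consequences.
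\begin{enumerate}
\item Two legs are always separated, and $q_j^2=p_j^2$. The planar self-energy is thus the commutative function of $p^2$, multiplying the same $\mathcal I_\lf$ as the kinetic term. The full planar propagator of $\Phi$ is independent of $\kappa$ to all orders in $\lambda$.

\item Equation \eqref{equiv} holds for the regularized bare amplitudes. Any choice of bare mass, coupling and field normalization that makes the commutative planar functions finite also makes all separated planar functions finite. They need no $\kappa$-dependent counterterm.

\item On the mass shell, with $m>0$, the sign of $ap_j$ distinguishes incoming from outgoing particles. Hence \eqref{equiv} covers all planar amplitudes in which the incoming particles are adjacent. They are ordinary invariant amplitudes composed with the inverse twist, and so they are invariant under the twisted Poincar\'e algebra.

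\item For arbitrary legs, \eqref{bound} gives $0\leq1-\widehat W_\Gamma\leq\nu\sum_{ap_j>0}ap_j$, however many loops $\Gamma$ has. Suppose that $\Gamma$ is convergent, that $m>0$ and that all $(y_i-y_j)^2\geq0$. Then the Feynman-parameter integrand has constant phase, and the integral in \eqref{main} is the commutative one times a number in $[\omega,1]$.
\end{enumerate}

\subsection{Legs that are not separated}
Both bounds in \eqref{bound} are attained. Take four legs with alternating signs of $ap_j$, so that $z_0$ and $z_2$ exceed $z_1$ and $z_3$. Then $h(\tau)=2$ for $\max(z_1,z_3)<\tau<\min(z_0,z_2)$, and $h(\tau)=1$ otherwise. There are two planar one-loop bubbles. In the first, the internal face borders faces $0$ and $2$, so it is high in this range of $\tau$ and $\widehat W_\Gamma=1$. In the second, it borders faces $1$ and $3$, so it is low, $C_\Gamma=h$ and $\widehat W_\Gamma=\omega<1$.

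One may ask whether a better ordering would remove this difference. Let us multiply the standard kinetic term by any positive continuous function of $z(p)$, and the standard vertices by any positive continuous functions of $z(k_1),\dots,z(k_4)$. This class contains both of our orderings, all averages of cyclic rotations and all insertions of real powers of $1+aP$. The weights remain continuous, so the derivation of \eqref{master} applies.

It is enough to consider diagrams built from the vertex $\phi^\dagger\phi\phi^\dagger\phi$, summed over its two placements at each vertex. Each line contributes a positive function of its two faces, homogeneous of degree $\nu$. Assign its square root to each end. Do the same for the legs, at the cost of a factor that depends only on the $p_j$. Up to this factor the weight becomes
\begin{equation}\label{general}
\prod_v\mathcal V_v\prod_{f\ \mathrm{int}}\bar z_f^{\,-\nu}.
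\end{equation}
Here $\mathcal V$ is a positive function of the values of $\bar z$ at the four corners, which also depends on which two corners follow a $\phi$. It is homogeneous of degree $4\cdot\frac\nu2-\nu=\nu$. Put $c=\mathcal V(1,1,1,1)$.

Take six legs that are alternately $\phi^\dagger$ and $\phi$, with $(z_0,\dots,z_5)=(1,1,1,1,\beta,\beta)$ and $\beta>0$. These legs are separated. One planar tree has vertices with corners in the faces $(0,1,2,3)$ and $(3,4,5,0)$. Another has corners in $(4,1,2,3)$ and $(1,4,5,0)$. The second vertices of the two trees have the same weight, because faces $1$ and $3$ have the same value of $z$ and follow the same field.

If planar equivalence holds, the two trees have equal weights, and so do their first vertices. Thus $\mathcal V=c$ when one corner has the value $\beta$ and the others have the value $1$. Exchanging $\phi$ and $\phi^\dagger$ on the legs gives this for the other type of corner too. By homogeneity,
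\begin{equation}\label{three}
\mathcal V=c\,x^\nu\quad\text{whenever three corners have the value }x.
\end{equation}

Now take the two bubbles with $(z_0,\dots,z_3)=(1,\beta,1,\beta)$ and $\beta\neq1$. For all $\alpha$, the internal face has $\bar z=1$ in the first and $\bar z=\beta$ in the second. By \eqref{general} and \eqref{three}, their weights are
\begin{equation}
c^2\qquad\text{and}\qquad (c\beta^\nu)^2\beta^{-\nu}=c^2\beta^\nu,
\end{equation}
which differ. We conclude that \textsl{no action in this class makes every planar diagram equal to the commutative one times a factor depending only on the legs and on the number of vertices. If this property holds for the six-point trees with separated legs, it fails at one loop for four alternating legs.} The restriction in \eqref{equiv} therefore cannot be dropped.

\section{One-loop two-point function}
We now include the non-planar diagrams at first order in $\lambda$. Write the correction to the action as $-\int\d p'\d p\;\tilde\phi^*(p')\Pi(p',p)\tilde\phi(p)$. Put $z=z(p)$, and let $T=\int\d k\,D(k)$ be the regularized commutative tadpole.

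The interaction in \eqref{action} has eight contractions, of which six are planar. In the standard ordering, four of them join neighbouring factors and give $T\delta(p-p')$. The other two join the first factor to the last. By \eqref{cyc} they contain $z(k)^{-\nu}$, which equals one after the loop integration of section 4.2. They give $T\delta(\ominus p'\oplus p)=T\delta(p-p')$ and $T\delta(p\oplus(\ominus p'))=z^\nu T\delta(p-p')$.

The two non-planar contractions are
\begin{equation}
\mathcal N(p',p)=\int_G\d k\;D(k)\;\delta\big((\ominus k\oplus p\oplus k)-p'\big)
\end{equation}
and $\mathcal N(p,p')$. Integrals of this form appear in \cite{GW,Hersent}. In the coordinates of the Appendix let $p=(z,\xi)$, $p'=(z',\xi')$ and $k=(\zeta,\xi_k)$. Then
\begin{equation}
\ominus k\oplus p\oplus k=\big(z,\;\zeta\xi-(ap)\,\xi_k\big).
\end{equation}
For $ap\neq0$, the $\delta$-function sets $z'=z$ and $\xi_k=(\zeta\xi-\xi')/ap$, with a factor $z|ap|^{1-n}$. Using \eqref{square} for $k$, $p$ and $p'$, we find
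\begin{equation}
\zeta\,(ap)^2(k^2+m^2)=Q(\zeta)\equiv z(\zeta-1)(\zeta p^2-p'^2)+\zeta\left[(p-p')^2+m^2(ap)^2\right].
\end{equation}
With the measure \eqref{measure} this yields
\begin{equation}\label{np}
\mathcal N(p',p)=-i\,z\,|ap|^{3-n}\,\delta^{(1)}(ap-ap')\int_0^\infty\frac{\d\zeta}{Q(\zeta)-i0},
\end{equation}
where $\delta^{(1)}$ is the ordinary one-dimensional $\delta$-function. The substitution $\zeta\to1/\zeta$ shows that $\mathcal N$ is symmetric.

In the light-front ordering, the largest partial product at either non-planar vertex is $\max(1,z^{-1})\max(1,\zeta^{-1})$. Its dependence on $\zeta$ cancels against the measure of the line. The planar terms follow from \eqref{main}. Altogether, exactly in $1/\kappa$,
\begin{equation}\label{Pi}\begin{split}
\Pi_\st(p',p)&=\frac\lambda8\left[(5+z^\nu)\,T\,\delta(p-p')+2\mathcal N(p',p)\right],\\
\Pi_\lf(p',p)&=\frac\lambda8\min(1,z^\nu)\left[6\,T\,\delta(p-p')+2\mathcal N(p',p)\right].
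\end{split}\end{equation}
In the standard ordering the planar term depends on $ap$, so \eqref{equiv} fails there already for the tadpole.\footnote{For $n=4$ we have $z^\nu=1+3ap+\dots$, which is the Jacobian found to first order in \cite{trampetic}. The hybrid prescription of \cite{trampetic,JMS} differs from the Wick expansion used here, so the self-energies need not agree.} In the light-front ordering it is a pure mass shift, as comparison with \eqref{free} shows.

The integral in \eqref{np} needs no cutoff when $p^2$ and $p'^2$ are nonzero and $Q$ has no positive double root. For $p^2=p'^2>0$ and $(p-p')^2>0$ it has a finite positive limit as $ap\to0$. For $n=4$ its prefactor is proportional to
\begin{equation}
\frac{\kappa^2}{|up|}\;\delta^{(1)}(up-up').
\end{equation}
The quadratic divergence has thus been replaced by a singularity at vanishing light-front momentum, which is UV/IR mixing. This term grows with $\kappa$, so it cannot be seen in the action truncated at first order in $1/\kappa$.

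\section{Final remarks}
The equivalence between the light-like $\kappa$-deformed and the commutative scalar field extends beyond the free theory, although the twist is not unimodular. For the action of \cite{JMS}, the whole deformation of a planar diagram consists of the twist on its legs and the weight in \eqref{master}. With the light-front ordering this weight disappears for separated legs at every loop order. For the remaining configurations it obeys the sharp bounds \eqref{bound}, and no reordering removes it. Both the isometry \eqref{iso} and the linearity of \eqref{exponent} in the $w_f$ rely on $a^2=0$.

Our results are perturbative, and \eqref{np} shows that the equivalence does not extend to non-planar diagrams. The light-front ordering uses the sign of $aP$, which is not Lorentz invariant for space-like momenta. We therefore do not claim off-shell $\kappa$-Poincar\'e invariance of that action. We have also not proved renormalizability of the functions with non-separated legs. In four dimensions the two bubbles of section 5.2 show that their counterterms depend on the $ap_j$.

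It would be interesting to compare \eqref{main} with the braided quantization of \cite{HM} beyond one loop. Another natural step is to include fields with spin. Their numerators contain the $w_f$, so derivatives of the weight would enter the loop integration.

\appendix
\section{Light-cone coordinates on momentum space}
Since $a^2=0$, equation \eqref{add} gives $a\Lambda(p)q=z(p)\,aq$, and hence $z(p\oplus q)=z(p)z(q)$. It also gives
\begin{equation}
(\Lambda(p)q)^2=\big(q+(aq)p\big)^2-2(aq)\left[pq+\tfrac12(aq)p^2\right]=q^2,
\end{equation}
so $\Lambda(p)$ is a Lorentz transformation.

Choose a null vector $b$ with $ab=1$. Write $p=(z-1)b+wa+p_\perp$, where $p_\perp$ is orthogonal to $a$ and $b$. Then $p^2=2(z-1)w+p_\perp^2$. Define
\begin{equation}\label{square}
t(p)=\tfrac12(p+b)^2=zw+\tfrac12p_\perp^2,\qquad\text{so that}\qquad z\,p^2=2(z-1)\,t+p_\perp^2 .
\end{equation}
From \eqref{add} we have $(p\oplus q)_\perp=z(q)p_\perp+q_\perp$ and $(p+b)\Lambda(p)q=bq+(aq)\,t(p)$. The latter implies $t(p\oplus q)=z(q)t(p)+t(q)$. In terms of $\xi=(p_\perp,t)\in\mathbb R^{n-1}$, the addition rule is therefore
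\begin{equation}\label{affine}
(z,\xi)\oplus(z',\xi')=(zz',\;z'\xi+\xi'),\qquad \ominus(z,\xi)=(1/z,\;-\xi/z).
\end{equation}
This is the group of dilations and translations of $\mathbb R^{n-1}$. The Lebesgue measure is
\begin{equation}\label{measure}
\d^np=\d z\,\d w\,\d^{n-2}p_\perp=\frac{\d z}{z}\,\d^{n-1}\xi .
\end{equation}
Equations \eqref{affine} and \eqref{measure} give the three rules \eqref{haar}.

\end{document}
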